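\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}

\title[Stable limits on ergodic point processes]{Quenched stable limits and heat kernel asymptotics for random walks on ergodic point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study reversible random walks on stationary ergodic point processes in $\R^d$ whose jumps have tails of index $\alpha\in(0,2)$, so that the second moment condition of diffusive homogenization fails. We prove a quenched invariance principle with $\alpha$--stable limit, without mixing assumptions and without negative moments of the rates. For rates asymptotic to $|x-y|^{-d-\alpha}$ it holds on every ergodic point process for which the total jump rate has finite mean. Under a further moment bound on the number of points in a cube, we show that the heat kernel is asymptotically equivalent to the normalized stable density, uniformly in the target point. Nothing is assumed about the holes of the point process. The range of $\alpha$ is sharp: for every $\alpha\geq2$, holes can destroy the scaling limit.
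\end{abstract}

\maketitle

\section{Introduction}

Diffusive homogenization of a reversible random walk needs little more than ergodicity and a finite second moment of the jumps \cite{KV,DFGW}. Faggionato \cite{F} proved it for walks on the support of a general stationary atomic measure. Her aims were to supply the semigroup convergence behind hydrodynamic limits \cite{F2}, and to reach a class of point processes as wide as the universality class expected in physics. In that generality the starting point is averaged and the limit may be degenerate. This suggests two questions. What replaces the theory when the second moment is infinite? And can quenched path convergence, or a local limit theorem, hold on all ergodic point processes at once?

We answer both for jumps with tails of index $\alpha\in(0,2)$. Theorem \ref{teo1} gives convergence in the Skorokhod space to a symmetric $\alpha$--stable process, for almost every environment and every starting point. The L\'evy measure is an explicit Palm average, and no corrector appears. The theorem covers rates asymptotic to $|x-y|^{-d-\alpha}$ on any ergodic point process whose counts have a second moment. It also covers degenerate ergodic weights, and i.i.d.\ edge weights on $\Z^d$ in $L\log L$.

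Theorem \ref{teo2} concerns the heat kernel $p_t(x,y)$ for power law rates. It states that $m\,p_t(x,y)/q_t(y-x)\to1$ as $t+|y|\to\infty$, where $m$ is the intensity and $q_t$ is the stable density. The asymptotics of the Green function follow. In the diffusive case a local limit theorem requires quantitative control of the badly conducting regions \cite{ADS}. Here the target point may lie in any hole. Proposition \ref{sharp} shows that this universality stops exactly at $\alpha=2$.

The difficulty lies in the short jumps. For $\alpha\ge1$ their total length is not negligible, and the cancellation that reversibility provides is only available for a walk started in equilibrium. We use the long jumps to approach equilibrium. A suitably chosen jump of size $s$ leaves the walk with a density of order $s^{-d}$, so a comparison with equilibrium at scale $R$ costs only a power of $R/s$. An exponential forward--backward martingale inequality absorbs this cost. Summing over scales brings us down to the starting point. No Sobolev, Nash or Harnack inequality is used.

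The tools are classical. The forward--backward decomposition is due to Lyons and Zheng \cite{LZ}, and its use for maximal inequalities to Takeda \cite{T}. The removal of long jumps is Meyer's construction \cite{M}, which is applied to heat kernels in \cite{BGK}. Separating a Poissonian family of long jumps from negligible short ones is also the strategy of \cite{CS,BT} for long-range percolation.

Let us compare our results with earlier work. For stable-like forms in stationary ergodic media, convergence of resolvents or of energies is proved in \cite{KPZ,FH,CCKW}. Like the results of \cite{F}, these statements average over the starting point. The closest quenched results are those of Chen, Kumagai and Wang \cite{CKW1,CKW2}. They obtain invariance principles, heat kernel bounds and local limit theorems from quantitative large scale hypotheses. They verify these hypotheses for independent weights, under positive and negative moment conditions and a restriction on the dimension. On $\Z^d$ and on Ahlfors regular sets, two-sided heat kernel bounds go back to \cite{BL,CK}. For the diffusive long-range case we refer to \cite{BCKW,CFP}, and for $\alpha=2$ on $\Z^d$ to \cite{BD,CGW}.

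Some cases remain outside our results. Our assumptions exclude long-range percolation, where long edges are rare and strong. We do not know whether Assumption (S3) below can be removed for $\alpha\ge1$, or whether the moment condition in Theorem \ref{teo2} is optimal.

\smallskip
{\bf Outline of the paper}. Sections \ref{setting}, \ref{results} and \ref{examples} contain the setting, the results and the examples. Section \ref{fb} proves the forward--backward inequality, and Section \ref{short} applies it to the short jumps. Theorem \ref{teo1} is proved in Section \ref{proof1}. Section \ref{conf} gives a deterministic confinement estimate, from which we derive Theorem \ref{teo2} in Section \ref{proof2}. Appendix \ref{app} treats $\alpha\geq2$.

\section{Setting}\label{setting}

We write $B(x,s)$ for the closed Euclidean ball, $B_s:=B(0,s)$ and $Q:=[0,1)^d$, where $d\ge1$.

\subsection{Environment and Palm distribution}
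The group $\G=\R^d$ or $\G=\Z^d$ acts measurably on $(\Omega,\mathcal F,\cP)$ by maps $\theta_x$. We are given a random measure $\mu_\om=\sum_{x\in\hat\om}n_x(\om)\delta_x$ with locally finite support $\hat\om\subset\G$, and measurable rates $r_{x,y}(\om)\ge0$ for $x,y\in\hat\om$, with $r_{x,x}=0$. We always assume (A1)--(A6) of \cite{F}, namely:
\begin{itemize}
\item $\cP$ is stationary and ergodic, and $m:=\E[\mu_\om(Q)]\in(0,\infty)$;
\item $n_x(\theta_z\om)=n_{x+z}(\om)$ and $r_{x,y}(\theta_z\om)=r_{x+z,y+z}(\om)$;
\item $n_xr_{x,y}=n_yr_{y,x}$, and the rates are irreducible on $\hat\om$;
\item the action is almost surely free.
\end{itemize}
The last property can be arranged by giving i.i.d.\ labels to the points, which we do without further mention. The Palm distribution is
\[
\cP_0(A):=\frac1m\,\E\Big[\int_Q\ind_A(\theta_x\om)\,d\mu_\om(x)\Big],
\]
with expectation $\E_0$. We call $X_t$ the walk with rates $r_{x,y}(\om)$. Its law and expectation in the environment $\om$, started at $x$, are $P_x$ and $E_x$. We set $\lambda_0:=\sum_yr_{0,y}$.

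We use three known facts.
\begin{itemize}
\item[(F1)] A measurable property holds $\cP_0$--a.s.\ if and only if, for $\cP$--a.a.\ $\om$, it holds at $\theta_x\om$ for all $x\in\hat\om$ \cite[Lemma 7.1]{F}.
\item[(F2)] Let $f\in L^1(\cP_0)$. Almost surely under $\cP$ and under $\cP_0$, for all $g\in C_c(\R^d)$,
\[
\lim_{R\to\infty}R^{-d}\sum_xn_x\,g(x/R)f(\theta_x\om)=m\,\E_0[f]\int g(z)\,dz
\]
\cite[Prop.~3.1]{F}.
\item[(F3)] If $\lambda_0\in L^1(\cP_0)$, the walk almost surely does not explode. Moreover, for $\om$ sampled from $\cP_0$ and $X_0=0$, the process $\theta_{X_t}\om$ is stationary, reversible and ergodic (see \cite[Lemma 3.5 and App.~D]{F} and \cite{DFGW}).
\end{itemize}

\subsection{Assumptions on the jumps}
Let $\phi:[1,\infty)\to(0,\infty)$ be continuous, increasing and regularly varying of index $\alpha\in(0,2)$. The main case is $\phi(R)=R^\alpha$. Define
\[
\nu_{R,\om}:=\phi(R)\sum_yr_{0,y}(\om)\,\delta_{y/R},\qquad
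\lambda_*(\om):=\sup_{R\ge1}\int(1\wedge|z|^2)\,d\nu_{R,\om}(z).
\]

\noindent{\bf Assumptions}.
\begin{itemize}
\item[(S1)] \emph{$\lambda_0,\lambda_*\in L^1(\cP_0)$.}
\item[(S2)] \emph{For $\cP_0$--a.a.\ $\om$, as $R\to\infty$, $\nu_{R,\om}$ converges vaguely on $\R^d\setminus\{0\}$ to a measure $\nu_\om$.}
\item[(S3)] \emph{With positive $\cP_0$--probability,}
\[
\liminf_{R\to\infty}\sum_{|y|\le R}\min\{\phi(R)\,r_{0,y},\,R^{-d}n_y\}>0 .
\]
\end{itemize}

For $\phi(R)=R^2$ one would have $\lambda_*=\sum_yr_{0,y}|y|^2$. Thus (S1) is the counterpart of the second moment assumption (A7) of \cite{F}. Assumption (S2) places the jumps out of a single site in a stable domain of attraction. The measure $\nu_\om$ may be random and asymmetric. Assumption (S3) asks that, from some sites, part of the long jumps be spread over a positive fraction of the possible targets.

Set $\nu:=\E_0[\nu_\om]$. By (S1) and Fatou's lemma, $\nu$ is a L\'evy measure. Reversibility makes $\E_0[\nu_{R,\om}]$ symmetric \cite[Lemma 7.3]{F}, so $\nu$ is symmetric by dominated convergence. Regular variation gives $\nu(aA)=a^{-\alpha}\nu(A)$ for $a>0$. In particular, spheres centered at the origin are $\nu$--null. We call $Z$ the symmetric $\alpha$--stable L\'evy process with
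\[
E\big[e^{i\xi\cdot Z_t}\big]=\exp\Big\{-t\int(1-\cos\xi\cdot z)\,d\nu(z)\Big\}.
\]

\section{Main results}\label{results}

\begin{Theorem}\label{teo1}
Assume (S1) and (S2). If $\alpha\ge1$, assume also (S3). Then, for $\cP$--a.a.\ $\om$ and all $x\in\hat\om$, the process
\[
X^R_t:=R^{-1}X_{\phi(R)t},\qquad t\ge0,
\]
converges in law under $P_x$ to $Z$ as $R\to\infty$, in the Skorokhod $J_1$ topology.
\end{Theorem}

The theorem implies a semigroup convergence of the type proved in \cite[Thm.~4.4]{F}.

\begin{Corollary}\label{semi}
Under the same assumptions, fix $f\in C_c(\R^d)$ and $t\geq0$. Then, $\cP$--a.s.,
\begin{align*}
&\lim_{R\to\infty}R^{-d}\sum_{|x|\le KR}n_x\big|E_x[f(X^R_t)]-E[f(x/R+Z_t)]\big|=0\qquad\forall K>0,\\
&\lim_{K\to\infty}\limsup_{R\to\infty}R^{-d}\sum_{|x|>KR}n_x\big|E_x[f(X^R_t)]\big|=0 .
\end{align*}
\end{Corollary}

The next results concern the \emph{power law model}
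\begin{equation}\label{model}
r_{x,y}=n_y\,J(y-x)\quad(x\neq y),\qquad \lim_{|z|\to\infty}|z|^{d+\alpha}J(z)=1,
\end{equation}
where $J:\R^d\to(0,\infty)$ is even and continuous. We write $p_t(x,y):=P_x(X_t=y)/n_y$. We let $q_t$ be the density at time $t$ of the isotropic stable process with L\'evy measure $m|z|^{-d-\alpha}dz$.

\begin{Theorem}\label{teo2}
Consider \eqref{model} with $\alpha\in(0,2)$, and suppose that $\E[\mu_\om(Q)^2]<\infty$.
\begin{itemize}
\item[(i)] The conclusion of Theorem \ref{teo1} holds with $\phi(R)=R^\alpha$ and $d\nu=m|z|^{-d-\alpha}dz$.
\item[(ii)] Suppose also that $\E[\mu_\om(Q)^p]<\infty$ for some $p>d/(2-\alpha)$. Then, for $\cP$--a.a.\ $\om$ and all $x\in\hat\om$,
\begin{equation}\label{ratio}
\lim_{M\to\infty}\ \sup_{\substack{t>0,\ y\in\hat\om\\ t+|y|\ge M}}\Big|\frac{m\,p_t(x,y)}{q_t(y-x)}-1\Big|=0 .
\end{equation}
\end{itemize}
\end{Theorem}

Both moment conditions hold for the counting measure of any stationary ergodic subset of $\Z^d$, and for any hard-core point process. Integrating \eqref{ratio} in time gives the following.

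\begin{Corollary}
In the setting of Theorem \ref{teo2}--(ii), the walk is a.s.\ transient if $d>\alpha$ and recurrent otherwise. If $d>\alpha$, then
\[
\int_0^\infty p_t(x,y)\,dt\sim c_{d,\alpha}\,m^{-2}|y|^{\alpha-d}\qquad\text{as }|y|\to\infty,\ y\in\hat\om,
\]
where $c_{d,\alpha}|y|^{\alpha-d}$ is the Green function of the stable process with L\'evy measure $|z|^{-d-\alpha}dz$.
\end{Corollary}

For $\alpha\ge2$, set $b(t):=\sqrt{t\log t}$ if $\alpha=2$ and $b(t):=\sqrt t$ if $\alpha>2$. On the full lattice $\Z^d$, the vector $X_t/b(t)$ has a non-degenerate Gaussian limit. This does not extend to all ergodic point processes.

\begin{Proposition}\label{sharp}
There is a stationary ergodic subset of $\Z^d$, of density at least $2/3$, with the following property. For the model \eqref{model} with $n_x\equiv1$ and any $\alpha\ge2$, there are times $t_j\to\infty$ such that the first coordinate of $X_{t_j}/b(t_j)$ tends to zero in probability under $\cP_0\otimes P_0$.
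\end{Proposition}

\section{Some examples}\label{examples}

In this section $\phi(R)=R^\alpha$ and $J$ is as in \eqref{model}. We use Wiener's dominated ergodic theorem \cite{K}: the supremum of the ball averages of a stationary field is in $L^2$ if the field is in $L^2$, and in $L^1$ if the field is in $L\log L$.

\subsection{The power law model}\label{ex1}
Let $M(\om):=\sup_{s\ge1}s^{-d}\mu_\om(B_s)$. Summing over dyadic shells and using $0<\alpha<2$, we get $\lambda_0+\lambda_*\le CM$. Since $M(\theta_x\om)\le CM(\om)$ for $x\in Q$, we have
\[
\E_0[M]\le C\,\E[\mu_\om(Q)M]\le C\,\E[\mu_\om(Q)^2].
\]
So (S1) holds if the last term is finite. By (F2), (S2) holds with $d\nu_\om=m|z|^{-d-\alpha}dz$. For large $R$ the sum in (S3) is at least $cR^{-d}\mu_\om(B_R\setminus B_{R/2})$, so (S3) holds too. Hence Theorem \ref{teo2}--(i) follows from Theorem \ref{teo1}.

For a simple point process, $\E[\mu_\om(Q)^2]<\infty$ is equivalent to $\lambda_0\in L^1(\cP_0)$, because $J$ is bounded below on compact sets.

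\subsection{Degenerate ergodic weights}
Take $n_x\equiv1$ and a stationary ergodic marked point process, with marks $u_x$ in a Polish space. Let $r_{x,y}=a(u_x,u_y)J(y-x)$. We assume that $a$ is symmetric and continuous, and that $0<a(u,v)\le A(u)A(v)$ for a continuous $A>0$ with
\[
\E\Big[\Big(\sum_{x\in\hat\om\cap Q}A(u_x)\Big)^2\Big]<\infty .
\]
Then (S1) follows as in Section \ref{ex1}. Let $\pi$ be the law of $u_0$ under $\cP_0$. Apply (F2) to a countable convergence determining class of functions of the mark. Almost surely, for all nonnegative $g\in C_c(\R^d)$, the measures $R^{-d}\sum_yg(y/R)A(u_y)\delta_{u_y}$ then converge weakly to $m(\int g)A\,d\pi$. Testing them against the bounded continuous functions $a(u_0,\cdot)/A$ and $(a(u_0,\cdot)\wedge1)/A$ gives (S2) and (S3), with
\[
d\nu=m\Big(\iint a\,d\pi\,d\pi\Big)|z|^{-d-\alpha}dz .
\]
This includes product weights $a(u,v)=uv$ with $u,v>0$, with no condition on $1/u$. It also includes Mott's energy factor $a(u,v)=e^{-\beta(|u|+|v|+|u-v|)}$ with arbitrarily correlated energies.

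\subsection{Independent conductances on $\Z^d$}
Let $\hat\om=\Z^d$, $n_x\equiv1$ and $r_{x,y}=w_{x,y}J(y-x)$. The weights $w_{x,y}\ge0$ are i.i.d.\ over unordered pairs, with $\E[w]>0$ and $\E[w\log_+w]<\infty$. They may vanish with probability arbitrarily close to one.

Any two sites a.s.\ have a common neighbor, so the rates are irreducible. We have $\lambda_0+\lambda_*\le C\sup_{s\ge1}s^{-d}\sum_{0<|y|\le s}w_{0,y}$, which is integrable. The ergodic theorem for the field $(w_{0,y})_y$ gives (S2) and (S3). Thus Theorem \ref{teo1} holds in every dimension, with $d\nu=\E[w]\,|z|^{-d-\alpha}dz$.

\begin{Remark}
In each example one may add any stationary reversible rates $r'$ with $\sum_yr'_{0,y}(1+|y|^2)\in L^1(\cP_0)$. Since $\phi(R)/R^2\to0$, this preserves (S1)--(S3) and does not change $\nu$.
\end{Remark}

\section{A forward--backward inequality}\label{fb}

In this section the environment is fixed. We only use that the walk is non-explosive and reversible for a measure $\mu=\sum n_x\delta_x$ with locally finite support. For $\rho>0$ set
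\[
S^\rho_t:=\sum_{u\le t}\Delta X_u\,\ind_{\{|\Delta X_u|\le\rho\}},\qquad
V^\rho_t:=\int_0^t\sum_{y:\,|y-X_u|\le\rho}r_{X_u,y}\,|y-X_u|^2\,du .
\]
A star denotes the running supremum of the norm, as in $S^{\rho,*}_t:=\sup_{u\le t}|S^\rho_u|$.

\begin{Lemma}\label{LZ}
For every bounded set $B$ and all $t,a>0$ and $\ell\ge\rho$,
\[
\sum_{x\in B}n_xP_x\big(X_t\in B,\ V_t^\rho\le\ell^2,\ S^{\rho,*}_t\ge a\big)\le12d\,\mu(B)\,e^{-a/(2d\ell)} .
\]
\end{Lemma}

\begin{proof}
Let $\beta(x):=\sum_{|y-x|\le\rho}r_{x,y}(y-x)$ and $M_u:=S_u^\rho-\int_0^u\beta(X_s)ds$. For a unit vector $v$, the process
\[
\exp\Big\{\frac{v\cdot S^\rho_u}{\ell}-\int_0^u\sum_{|y-X_s|\le\rho}r_{X_s,y}\big(e^{v\cdot(y-X_s)/\ell}-1\big)ds\Big\}
\]
is a nonnegative local martingale. Since $e^z-1\le z+z^2$ for $|z|\le1$, it dominates $\exp\{v\cdot M_u/\ell-V_u^\rho/\ell^2\}$. The maximal inequality in the $2d$ coordinate directions gives, for all $x$,
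\begin{equation}\label{forward}
P_x\big(M^*_t\ge a/2,\ V_t^\rho\le\ell^2\big)\le6d\,e^{-a/(2d\ell)} .
\end{equation}

Let $\hat M$ be the same functional of the path reversed at time $t$. Reversal changes the sign of each jump and preserves time integrals. Hence
\begin{equation}\label{decomp}
2S^\rho_u=M_u-(\hat M_t-\hat M_{t-u})
\end{equation}
whenever $u\leq t$ is not a jump time. So $S^{\rho,*}_t\ge a$ forces $M_t^*\ge a/2$ or $\hat M^*_t\ge a/2$. The measure $\sum_xn_xP_x$ on paths over $[0,t]$ is invariant under reversal. So is the event $\{X_0,X_t\in B,\ V^\rho_t\le\ell^2\}$. Each of the two cases is therefore bounded by \eqref{forward} multiplied by $\mu(B)$.
\end{proof}

\begin{Corollary}\label{LZ2}
Suppose that $\mu(B_L)\le C_0L^d$ for all $L\ge1$. If $L\geq1$ and $\rho\le\ell\le a\le L$, then
\[
\sum_{x\in B_L}n_xP_x\big(|X_t-X_0-S^\rho_t|\le L,\ V^\rho_t\le\ell^2,\ S^{\rho,*}_t\ge a\big)\le C(d)\,C_0\,L^de^{-a/(4d\ell)} .
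\]
\end{Corollary}

\begin{proof}
On the part of the event where $2^ja\le S^{\rho,*}_t<2^{j+1}a$, both $X_0$ and $X_t$ lie in $B_{2^{j+2}L}$. Apply Lemma \ref{LZ} to this ball and sum over $j\ge0$, using $2^ja/\ell\ge(a/\ell+2^j)/2$.
\end{proof}

\section{The short jumps}\label{short}

\begin{Proposition}\label{negl}
Under the assumptions of Theorem \ref{teo1}, for $\cP_0$--a.a.\ $\om$ and all $T\ge1$ and $\eps>0$,
\[
\lim_{\delta\downarrow0}\limsup_{R\to\infty}P_0\big(S^{\delta R,*}_{T\phi(R)}>\eps R\big)=0 ,
\]
where $\delta$ runs over the dyadic numbers $2^{-j}$.
\end{Proposition}

In this section and the next, constants may depend on $\om$ and $T$. They do not depend on $R$, $\delta$ or $\eta$.

\subsection{Bounds along the trajectory}
Set $\alpha':=(\alpha+2)/2<2$. Potter's bounds for regularly varying functions give
\begin{equation}\label{potter}
c\,\eta^{-\alpha/2}\le\phi(R)/\phi(\eta R)\le C\eta^{-\alpha'}\qquad\text{for }1\le\eta R\le R .
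\end{equation}
Let $A_t:=\int_0^t\lambda_*(\theta_{X_u}\om)du$. By (F3), $A_t/t\to\E_0[\lambda_*]$ almost surely. For $\rho\ge1$, the definition of $\lambda_*$ gives
\begin{equation}\label{Vbound}
V^\rho_t\le\rho^2A_t/\phi(\rho).
\end{equation}
It also shows that the number of jumps longer than $\rho$ has compensator at most $A_t/\phi(\rho)$. Stopping when $A$ reaches $Kt$, we obtain
\begin{equation}\label{count}
P_0\big(\text{at least $k$ jumps longer than $\rho$ in $[0,t]$},\ A_t\le Kt\big)\le\frac{Kt}{k\,\phi(\rho)} .
\end{equation}
Finally, by (F2), Corollary \ref{LZ2} applies for almost all $\om$.

\subsection{Spreading times}
Assume (S3). Then there are $\kappa>0$, $s_0\ge1$ and a set $\cG$ with $\cP_0(\cG)>0$, such that on $\cG$ the sum in (S3) is at least $\kappa$ for all $R\ge s_0$. Let $G_t:=\int_0^t\ind_\cG(\theta_{X_u}\om)du$. By (F3), $G_t/t\to\cP_0(\cG)$ almost surely.

We attach an independent uniform variable to each jump and reveal it at the time of that jump. The strong Markov property holds in the enlarged filtration.

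\begin{Lemma}\label{spread}
For each $s\ge s_0$ there is a stopping time $\sigma_s$ such that, for all $t,g>0$ and $y\in\hat\om$,
\[
P_0(\sigma_s>t,\ G_t\ge g)\le e^{-\kappa g/\phi(s)},\qquad
P_0(\sigma_s<\infty,\ X_{\sigma_s}=y)\le\frac{n_y}{\kappa s^d} .
\]
\end{Lemma}

\begin{proof}
If $\theta_x\om\in\cG$, we can choose numbers $\tilde r_{x,y}$ with
\[
0\le\tilde r_{x,y}\le\min\Big\{r_{x,y},\frac{n_y}{s^d\phi(s)}\Big\},\qquad\sum_y\tilde r_{x,y}=\frac\kappa{\phi(s)} .
\]
For all other $x$ set $\tilde r_{x,y}:=0$. Mark a jump from $x$ to $y$ with probability $\tilde r_{x,y}/r_{x,y}$, and let $\sigma_s$ be the time of the first marked jump.

Marked jumps have compensator $\kappa G_t/\phi(s)$. Hence $\ind_{\{\sigma_s>t\}}e^{\kappa G_t/\phi(s)}$ is a martingale, which gives the first bound. The second probability equals
\[
E_0\int_0^{\sigma_s}\tilde r_{X_u,y}\,du\le\frac{n_y}{\kappa s^d}\,E_0\int_0^{\sigma_s}\sum_z\tilde r_{X_u,z}\,du\le\frac{n_y}{\kappa s^d}.\qedhere
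\]
\end{proof}

\subsection{Proof of Proposition \ref{negl}}
We first assume (S3), with any $\alpha\in(0,2)$.

Set $N:=8/\alpha$ and, for dyadic $\eta$, $t_\eta:=\eta^3\phi(R)$. Let $\eta_R$ be the largest dyadic number with $\eta_R^NR<s_0$. Then $\eta_R$ is of order $R^{-\alpha/8}$, so both $\eta_RR$ and $t_{\eta_R}$ tend to infinity. We fix a small $\delta$ and take $R$ so large that $\eta_R<\delta$.

Define $\tau_\eta:=\sigma_{\eta^NR}$ for dyadic $\eta\in(\eta_R,\delta]$, and $\tau_{\eta_R}:=0$. For all dyadic $\eta\in[\eta_R,\delta]$,
\begin{equation}\label{density}
P_0(\tau_\eta<\infty,\ X_{\tau_\eta}=y)\le C\eta^{-Nd}R^{-d}\,n_y .
\end{equation}
For $\eta>\eta_R$ this is Lemma \ref{spread}. For $\eta=\eta_R$ it holds with $C=s_0^d/n_0$.

For a suitable deterministic $K$, the event
\[
\cE_R:=\{A_t\le Kt\text{ and }G_t\ge t/K\ \text{ for all }t\ge t_{\eta_R}\}
\]
has probability tending to one. All events below are intersected with $\cE_R$.

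\smallskip
\noindent$\bullet$ {\bf The interval $[0,t_\delta]$.} For each dyadic $\eta\in[\eta_R,\delta]$ we discard three events.

(a) \emph{$\tau_\eta>t_{\eta/2}$.} This cannot happen for $\eta=\eta_R$. Otherwise, by Lemma \ref{spread} and \eqref{potter}, its probability is at most $\exp\{-c\eta^{3-N\alpha/2}\}=e^{-c/\eta}$.

(b) \emph{A jump longer than $\eta R$ occurs in $[0,2t_\eta]$.} By \eqref{count} and \eqref{potter}, its probability is at most $2Kt_\eta/\phi(\eta R)\le C\eta$.

(c) \emph{Neither (a) nor (b) occurs, $|X_{\tau_\eta}|\le R$, and}
\[
\sup_{u\le t_\eta}|X_{\tau_\eta+u}-X_{\tau_\eta}|\ge\eta^{1/2}R .
\]
In this case all jumps in $(\tau_\eta,\tau_\eta+t_\eta]$ have length at most $\eta R$. By \eqref{Vbound}, the increment of $V^{\eta R}$ over this interval is at most $C\eta(\eta R)^2\le(\eta R)^2$. We apply the strong Markov property, \eqref{density} and Corollary \ref{LZ2} with $\rho=\ell=\eta R$, $a=\eta^{1/2}R$ and $L=R$. The probability of (c) is then at most
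\[
C\eta^{-Nd}\exp\{-\eta^{-1/2}/(4d)\}.
\]

Summed over $\eta$, these probabilities are at most $C\delta$. Suppose that none of the events occurs. We claim that, for all dyadic $\eta\in[\eta_R,\delta]$,
\begin{equation}\label{initial}
X^*_{t_\eta}\le R\sum_{\text{dyadic }\eta'\le\eta}\sqrt{\eta'}\le4\sqrt\eta\,R .
\end{equation}
For $\eta=\eta_R$ this holds because $\tau_\eta=0$ and (c) fails. If it holds for $\eta/2$, then $|X_{\tau_\eta}|\le X^*_{t_{\eta/2}}\le R$, and the failure of (c) gives it for $\eta$. This proves the claim.

No jump longer than $\delta R$ occurs up to time $\tau_\delta\le t_\delta$. Hence \eqref{initial} gives $S^{\delta R,*}_{\tau_\delta}\le4\sqrt\delta R$.

\smallskip
\noindent$\bullet$ {\bf The interval $[\tau_\delta,\tau_\delta+T\phi(R)]$.} It lies in $[0,2T\phi(R)]$. By \eqref{count} and \eqref{potter}, outside an event of probability $C\delta^{\alpha/2}$ it contains no jump longer than $R/\delta$ and at most $\delta^{-3}$ jumps longer than $\delta R$. These jumps then have total length at most $L:=\delta^{-4}R$.

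Let $\chi:=(2-\alpha')/5$. By \eqref{Vbound}, the increment of $V^{\delta R}$ is at most $C\delta^{2-\alpha'}R^2\le\delta^{4\chi}R^2$. We apply \eqref{density} and Corollary \ref{LZ2} with $\rho=\delta R$, $\ell=\delta^{2\chi}R$ and $a=\delta^\chi R$. Outside a further event of probability
\[
C\delta^{-(N+4)d}\exp\{-\delta^{-\chi}/(4d)\},
\]
we get $S^{\delta R,*}_{T\phi(R)}\le(4\sqrt\delta+\delta^\chi)R$. This proves the proposition under (S3).

\smallskip
\noindent$\bullet$ {\bf The case $\alpha<1$ without (S3).} For $\rho\geq1$, a dyadic decomposition and Potter's bounds give
\[
\sum_{|y|\le\rho}r_{0,y}|y|\le\lambda_0+\lambda_*\sum_{1\le2^j\le\rho}\frac{2^{j+1}}{\phi(2^j)}\le\lambda_0+C\lambda_*\frac\rho{\phi(\rho)} .
\]
Consider the total length, up to time $T\phi(R)$, of the jumps not longer than $\delta R$. By (F3), its compensator divided by $R$ has upper limit at most $C\delta^{1-\alpha}$ almost surely. Stopping the compensator and using Markov's inequality completes the proof. \qed

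\section{Proof of Theorem \ref{teo1}}\label{proof1}

By (F1) it suffices to treat $x=0$ and $\cP_0$--a.a.\ $\om$. The jump measure of $X^R$ on $[0,t]$ has compensator
\[
\Pi^R_t:=\frac1{\phi(R)}\int_0^{t\phi(R)}\nu_{R,\theta_{X_u}\om}\,du .
\]
Fix $g\in C_c(\R^d\setminus\{0\})$ and let $h_{R_0}(\om):=\sup_{R\ge R_0}|\nu_{R,\om}(g)-\nu_\om(g)|$. We have $h_{R_0}\le C(g)\lambda_*$, so $\E_0[h_{R_0}]\to0$ as $R_0\to\infty$, by (S1) and (S2). By (F3), almost surely,
\[
\limsup_{R\to\infty}|\Pi^R_t(g)-t\nu(g)|\le t\,\E_0[h_{R_0}]\qquad\forall t\ge0 .
\]
Letting $g$ range over a suitable countable family, we find that almost surely $\Pi_t^R\to t\nu$ vaguely on $\R^d\setminus\{0\}$, for all $t$.

Let $Y^{R,\delta}_t$ be the sum of the jumps of $X^R$ up to time $t$ with length in $(\delta,1/\delta]$. Define $Z^\delta$ from $Z$ in the same way. The semimartingale characteristics of $Y^{R,\delta}$ are integrals against $\Pi^R_t$ of bounded, $\nu$--a.e.\ continuous functions with compact support in $\R^d\setminus\{0\}$. They therefore converge almost surely to those of the compound Poisson process $Z^\delta$. The convergence is locally uniform in $t$, since they are differences of monotone functions with continuous limits. Such convergence of the characteristics to those of a L\'evy process implies convergence in law in the $J_1$ topology \cite[Thm.~VIII.2.17]{JS}. So $Y^{R,\delta}\Rightarrow Z^\delta$.

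Since $\nu$ is symmetric, $Z^\delta\Rightarrow Z$ as $\delta\downarrow0$. On $[0,T]$ we have $X^R_t-Y^{R,\delta}_t=R^{-1}S^{\delta R}_{t\phi(R)}$, unless $X$ makes a jump longer than $R/\delta$. By \eqref{count}, the probability of such a jump has upper limit at most $C\delta^{\alpha/2}$. Proposition \ref{negl} now gives
\[
\lim_{\delta\downarrow0}\limsup_{R\to\infty}P_0\Big(\sup_{t\le T}|X^R_t-Y^{R,\delta}_t|>\eps\Big)=0
\]
for all $T$ and $\eps$. Hence $X^R\Rightarrow Z$. \qed

\begin{proof}[Proof of Corollary \ref{semi}]
Let
\[
h_R(\om):=\sup_{z\in\R^d}\big|E_0[f(z+X^R_t)]-E[f(z+Z_t)]\big| .
\]
The translates of $f$ are uniformly bounded and equicontinuous, so $h_R\to0$ $\cP_0$--a.s.\ by Theorem \ref{teo1}. The difference at $x$ in the first sum is at most $h_R(\theta_x\om)$. Apply (F2) to $\sup_{R\ge R_0}h_R$ and let $R_0\to\infty$. This proves the first limit.

For the second we may take $f\ge0$. By reversibility,
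\[
R^{-d}\sum_xn_xE_x[f(X^R_t)]=R^{-d}\sum_xn_xf(x/R)\longrightarrow m\int E[f(z+Z_t)]\,dz .
\]
Subtract the part with $|x|\le KR$, whose limit is known from the first statement, and let $K\to\infty$.
\end{proof}

\section{Confinement before the first long jump}\label{conf}

This section is deterministic and uses no lower bound on the rates. We consider a non-explosive reversible walk such that, for some $\vartheta\in[0,2-\alpha)$ and all $x,y$ and $s\ge1$,
\begin{equation}\label{upper}
r_{x,y}\le\frac{C_0\,n_y}{(1+|x-y|)^{d+\alpha}},\qquad\mu(B(x,s))\le C_0\,s^d\Big(1+\frac{|x|}s\Big)^\vartheta .
\end{equation}
Let $\zeta_s$ be the time of the first jump longer than $s$, and set
\[
\gamma:=\min\{(2-\alpha-\vartheta)/7,\ \alpha/2\}.
\]
In this section constants depend only on $d,\alpha,\vartheta$ and $C_0$.

\begin{Lemma}\label{confine}
For all $L\ge1$, $\eta\in[1/L,1]$ and $x\in\hat\om\cap B_{4L}$,
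\[
P_x\big(|X_u-x|\ge\eta^\gamma L\text{ for some }u\le\eta^{-\gamma}L^\alpha\text{ with }u<\zeta_{\eta L}\big)\le Ce^{-c\eta^{-\gamma}} .
\]
\end{Lemma}

\begin{proof}
We may assume that $\eta$ is small. Let $t:=\eta^{-\gamma}L^\alpha$. Set $\eta_j:=2^{-j}\eta$ and $s_j:=\eta_jL$ for $0\le j\le k$, where $k$ is determined by $s_k\in[1,2)$. Set $s_{k+1}:=0$.

We call the time interval $[\zeta_{s_{j+1}},\zeta_{s_j})$ \emph{stage $j$}. The stages $k,k-1,\dots,0$ cover the time from the first jump up to $\zeta_{\eta L}$. All jumps in a nonempty stage $j$, including the one that opens it, have length at most $s_j$. Integrating the rate bound in \eqref{upper} over time gives
\begin{equation}\label{entry}
P_x\big(\zeta_{s_{j+1}}\le t,\ X_{\zeta_{s_{j+1}}}=y\big)\le Ct\,s_j^{-d-\alpha}\,n_y .
\end{equation}

Say that stage $j$ \emph{fails} if it starts in $B_{5L}$ by time $t$ and if, before it ends and within a further time $t$, the walk moves at least $\eta_j^{2\gamma}L$ from where the stage started. Up to the moment of failure the walk stays in $B_{7L}$.

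Consider the finite reversible chain on $\hat\om\cap B_{7L}$ which keeps only the jumps of length at most $s_j$ inside this ball. The walk can be coupled with this chain until it makes a jump that the chain does not allow. Summing \eqref{upper} over dyadic shells, we find for $v\in B_{7L}$
\[
\sum_{|w-v|\le s_j}r_{v,w}|w-v|^2\le Cs_j^{2-\alpha-\vartheta}L^\vartheta\le CL^{2-\alpha}\eta_j^{7\gamma}.
\]
So the finite chain satisfies $V_t^{s_j}\le CL^2\eta_j^{6\gamma}$. We apply Lemma \ref{LZ} to it with $B=B_{7L}$, $\ell=CL\eta_j^{3\gamma}\ge s_j$ and $a=\eta_j^{2\gamma}L$. Together with \eqref{entry}, this gives
\[
P_x(\text{stage $j$ fails})\le Ct\,s_j^{-d-\alpha}L^de^{-c\eta_j^{-\gamma}}\le C\eta_j^{-d-\alpha-\gamma}e^{-c\eta_j^{-\gamma}} .
\]
The sum over $j$ is at most $Ce^{-c\eta^{-\gamma}}$.

Suppose that no stage fails. By induction, each nonempty stage that starts by time $t$ starts in $B_{5L}$. The total displacement is at most $\sum_j(s_j+\eta_j^{2\gamma}L)\le C\eta^{2\gamma}L<\eta^\gamma L$.
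\end{proof}

\section{Proof of Theorem \ref{teo2}}\label{proof2}

Item (i) was proved in Section \ref{ex1}. For Item (ii) we may take $p\ge2$, $x=0$ and $\om$ typical for $\cP_0$. Constants may now depend on $\om$.

By the maximal ergodic theorem, $\sum_{z\in\Z^d\cap B_L}\mu_\om(z+Q)^p\le CL^d$ for all $L\ge1$. H\"older's inequality then gives \eqref{upper} with $\vartheta=d/p<2-\alpha$. So Lemma \ref{confine} applies.

Let $p^s_t(0,y):=P_0(X_t=y,\ \zeta_s>t)/n_y$, so that $p^\infty_t=p_t$. Let $X$ and $X'$ be independent walks started at $0$ and at $y$. We decompose a path at its last jump longer than $s$, and reverse the part after that jump. For $0\le s<s'\le\infty$ this gives
\begin{multline}\label{duhamel}
p^{s'}_t(0,y)-p^s_t(0,y)\\=\int_0^tE\Big[J(X'_{t-u}-X_u);\ s<|X'_{t-u}-X_u|\le s',\ \zeta_{s'}>u,\ \zeta'_s>t-u\Big]du .
\end{multline}

\subsection{Paths without long jumps}

\begin{Lemma}\label{nolong}
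Let $L:=\max\{t^{1/\alpha},|y|\}$. If $L\ge L_0(\om)$ and $\delta\in[1/L,1]$, then
\[
p^{\delta L}_t(0,y)\le Ct\,L^{-d-\alpha}\exp\{-c\,\delta^{-\gamma/2}\}.
\]
\end{Lemma}

\begin{proof}
Let $s=\eta L$ with $\eta\in[1/L,1]$. Call a walk \emph{alive} as long as it has made no jump longer than $s$. We claim that, for $0\le u\le t$,
\begin{equation}\label{meet}
P\big(X\text{ alive at }u,\ X'\text{ alive at }t-u,\ |X_u-X'_{t-u}|\le s\big)\le Ce^{-c\eta^{-\gamma/2}} .
\end{equation}
We may assume that $\eta$ is small. If $L=|y|$, then $t\le L^\alpha$ and one of the two walks must move by $L/3$. Lemma \ref{confine} gives the claim.

Suppose instead that $t=L^\alpha$. Set $\rho:=\sqrt\eta\,L\ge\sqrt L$ and $t':=\eta^{-\gamma/2}\rho^\alpha\le t/2$. Call a probability \emph{small} if it obeys a bound of the form \eqref{meet}. We make three observations.

First, from any point of $B_{4\rho}$, the rate of jumps to $B_{6\rho}\setminus B_{5\rho}$ is at least $c\rho^{-\alpha}$, by (F2) and the choice of $L_0$. These jumps are longer than $s$. So the probability of staying alive in $B_{4\rho}$ for a time $t'$ is small.

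Second, from any starting point, the probability of being alive and in $B_{2\rho}$ at time $t'$ is small. Indeed, either the walk stays in $B_{4\rho}$ throughout, or there is a first time at which it jumps into $B_{4\rho}$ from outside. In the latter case it lands outside $B_{3\rho}$, and must then move by $\rho$ within time $t'$. This has small probability by Lemma \ref{confine}, applied with $(\rho,\sqrt\eta)$ in place of $(L,\eta)$. By the Markov property, the same bound holds at any fixed time after $t'$.

Third, the probability that $X$ ever leaves $B_\rho$ while alive is small. An exit by time $t'$ is covered by Lemma \ref{confine}, and a later exit by the second observation.

By the third observation, we may assume in \eqref{meet} that $X_u$ and $X'_{t-u}$ both lie in $B_{2\rho}$. One of $u$ and $t-u$ is at least $t'$, so the second observation proves \eqref{meet}.

Now let $s_j:=2^{-j}\delta L$ for $0\le j\le k$, with $s_k\in[1,2)$, and $s_{k+1}:=0$. By \eqref{duhamel} and \eqref{meet},
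\[
p_t^{s_j}(0,y)-p_t^{s_{j+1}}(0,y)\le Ct\,s_j^{-d-\alpha}\exp\{-c(s_j/L)^{-\gamma/2}\}.
\]
The sum over $j$ satisfies the stated bound. The remaining term is $p^0_t(0,y)=\ind_{\{y=0\}}e^{-t\lambda_0}/n_0$. It satisfies the bound as well, since $t=L^\alpha\ge\delta^{-\alpha}$ when $y=0$.
\end{proof}

\subsection{Distant targets}
Let $L:=|y|$ and $t\le\eps L^\alpha$ with $\eps<1$. We use \eqref{duhamel} with $s=\delta L$ and $s'=\infty$, for a small $\delta$.

From any point of $B_{2L}$, the rate of jumps longer than $\delta L$ is at most $C_\delta L^{-\alpha}$. Combine this with Lemma \ref{confine}. Outside an event of probability $Ce^{-c\delta^{-\gamma}}+C_\delta\eps$, neither walk makes such a jump or moves by $\delta^\gamma L$ during $[0,t]$. In that case the integrand in \eqref{duhamel} equals $L^{-d-\alpha}(1+O(\delta^\gamma)+o(1))$ as $L\to\infty$. In all cases it is at most $C(\delta L)^{-d-\alpha}$. Adding the bound of Lemma \ref{nolong}, we get
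\[
\limsup_{|y|\to\infty}\ \sup_{0<t\le\eps|y|^\alpha}\Big|\frac{p_t(0,y)}{t|y|^{-d-\alpha}}-1\Big|\le C\delta^\gamma+C_\delta\,\eps .
\]
The stable density satisfies $q_t(y)/(mt|y|^{-d-\alpha})\to1$ as $t/|y|^\alpha\to0$ \cite[Thm.~2.1]{BG}. Letting $\eps\downarrow0$ and then $\delta\downarrow0$, we obtain
\begin{equation}\label{far}
\lim_{\eps\downarrow0}\ \limsup_{|y|\to\infty}\ \sup_{0<t\le\eps|y|^\alpha}\Big|\frac{m\,p_t(0,y)}{q_t(y)}-1\Big|=0 .
\end{equation}

\subsection{Targets in the bulk}
Fix $K\ge1$, and let $t=R^\alpha$ and $|y|\le KR$. Constants may depend on $K$. Take $\delta$ so small that $K\delta^\gamma\le1/2$, and write $\zeta:=\zeta_{\delta R}$. Define
\[
J_R(z):=J(z)\ind_{\{|z|>\delta R\}},\quad k(w):=\sum_vn_vJ_R(v-w),\quad H(u,w):=E_0[J_R(X_u-w)].
\]
Thus $k(w)$ is the rate of jumps longer than $\delta R$ from $w$. Since $p_t^s$ increases with $s$, Lemma \ref{nolong} and \eqref{duhamel} give
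\begin{equation}\label{bulk}
p_t(0,y)=E_y\int_0^{t\wedge\zeta}H(t-u,X_u)\,du+O\big(R^{-d}e^{-c\delta^{-\gamma/2}}\big).
\end{equation}

Let $j_\delta(z):=|z|^{-d-\alpha}\ind_{\{|z|>\delta\}}$. As $R\to\infty$, uniformly in $|z|\le K+1$ and $u\in[1/2,1]$,
\begin{equation}\label{twolimits}
R^\alpha k(Rz)\to m\|j_\delta\|_1,\qquad R^{d+\alpha}H(R^\alpha u,Rz)\to(q_u*j_\delta)(z).
\end{equation}
To see this, take sequences $z_R\to z$ and $u_R\to u$, and note that $R^{d+\alpha}J_R(R\,\cdot)\to j_\delta$ uniformly. The first limit follows from (F2), with the tail controlled by $\mu_\om(B_L)\le CL^d$. The second follows from Item (i), which gives $X^R_{u_R}\Rightarrow Z_u$. In both cases the limiting measure does not charge the sphere on which $j_\delta(\cdot-z)$ is discontinuous.

Let $\tau$ be the minimum of $\zeta$, of $\delta^{\alpha/2}R^\alpha$, and of the first time at which $|X_u-y|\ge\delta^\gamma KR$. Then $\tau\le t/2$. For large $R$, \eqref{twolimits} gives $k(X_u)\ge c(\delta R)^{-\alpha}$ for $u<\tau$. Using also Lemma \ref{confine} with $L=KR$ and $\eta=\delta/K$, we get
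\[
P_y(\tau<\zeta)\le e^{-c\delta^{-\alpha/2}}+Ce^{-c\delta^{-\gamma}}\le Ce^{-c\delta^{-\gamma}}.
\]
Since $H\le C(\delta R)^{-d-\alpha}$, the times $u\ge\tau$ contribute at most $CR^{-d}\delta^{-d-\alpha}e^{-c\delta^{-\gamma}}$ to \eqref{bulk}.

The functions $j_\delta/\|j_\delta\|_1$ form an approximate identity, and $q_u(z)$ is bounded and uniformly continuous on $[1/2,1]\times\R^d$. Hence \eqref{twolimits} implies that, for $u<\tau$,
\[
H(t-u,X_u)=\frac{k(X_u)}{mR^d}\,\big(q_1(y/R)+o(1)\big).
\]
Here $o(1)$ tends to zero uniformly in $y$, $u$ and the path, as $R\to\infty$ and then $\delta\downarrow0$. Moreover,
\[
E_y\int_0^\tau k(X_u)\,du=P_y(\tau=\zeta)=1-o(1).
\]
Inserting these estimates in \eqref{bulk}, we conclude that
\[
\lim_{R\to\infty}\ \sup_{y\in\hat\om\cap B_{KR}}\big|mR^dp_{R^\alpha}(0,y)-q_1(y/R)\big|=0 .
\]
The function $q_1$ is continuous and strictly positive, and $q_{R^\alpha}(y)=R^{-d}q_1(y/R)$. So the ratio in \eqref{ratio} tends to one as $t\to\infty$, uniformly on $|y|\le Kt^{1/\alpha}$. Taking $K=\eps^{-1/\alpha}$ and combining with \eqref{far} proves \eqref{ratio}. \qed

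\appendix
\section{Proof of Proposition \ref{sharp}}\label{app}

For $j\ge1$ let $w_j:=2^{8^j}$ and $L_j:=4^jw_j$. Let $U$ be a Haar distributed $2$--adic integer, and let $U_j\in[0,L_j)$ be its residue modulo $L_j$. Remove from $\Z^d$ every $x$ such that, for some $j$, the residue of $x_1+U_j$ modulo $L_j$ lies in $[0,w_j)$. The remaining set is stationary and ergodic. Its density is at least $1-\sum_j4^{-j}=2/3$.

Set $F_j(x):=L_j\lfloor(x_1+U_j)/L_j\rfloor$. This function has stationary increments, $F_j(0)=0$ and $|F_j(x)-x_1|\le L_j$.

Consider a jump of the walk that changes the first coordinate by $\pm k$. The total rate of such jumps is at most $Ck^{-1-\alpha}$. There are three cases.
\begin{itemize}
\item If $k\le w_j$, the jump cannot cross a removed slab of level $j$, so $F_j$ does not change.
\item If $w_j<k\le L_j$, then $F_j$ changes by at most $L_j$. For a given displacement from the origin, it changes with Palm probability at most $Ck/L_j$.
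\item If $k>L_j$, then $F_j$ changes by at most $2k$.
\end{itemize}
Hence the increments of $F_j$ along jumps with $k\le\rho$ have mean square rate at most
\[
v_j:=CL_jw_j^{1-\alpha}+C\sum_{L_j<k\le\rho}k^{1-\alpha}.
\]
As in \eqref{decomp}, their sum up to time $t$ is half the difference of a forward and a backward martingale. By (F3), its second moment under $\cP_0\otimes P_0$ is at most $tv_j$.

If $\alpha>2$, take $\rho=\infty$ and $t_j:=L_j^3$. Then $v_j\le C4^jw_j^{2-\alpha}\to0$ and $L_j=o(\sqrt{t_j})$, which proves the claim.

If $\alpha=2$, take $\rho:=2^jL_j$ and $t_j:=L_j^2$. A jump with $k>\rho$ occurs by time $t_j$ with probability at most $C4^{-j}$, and $v_j\le C4^j$. So the first coordinate of $X_{t_j}$ is $O(2^j\sqrt{t_j})$ in probability. Since $\log t_j\ge8^j$, this is $o(b(t_j))$. \qed

\end{document}
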